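# Fundamental groups of hyperbolic 3-manifolds and operator algebras: two geodesics determine the manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be the fundamental group of an orientable hyperbolic 3-manifold of finite volume. We show that the II₁ factor of Γ, given together with the abelian subalgebras of two independent closed geodesics, determines Γ among torsion-free groups. It therefore determines the manifold up to isometry. More precisely, an isomorphism onto the factor of a torsion-free group that sends these two subalgebras to subgroup algebras is induced by a group isomorphism and a character. The proof rests on a classification of the cocycles of Γ with values in tempered representations. Whether the factor alone determines the manifold is not settled here.

**Résumé.** Le facteur d'une 3-variété hyperbolique orientable de volume fini, muni des sous-algèbres abéliennes de deux géodésiques fermées indépendantes, détermine la variété à isométrie près. La preuve repose sur une classification des cocycles à valeurs dans les représentations tempérées.

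I. Introduction.
II. Reminders on hyperbolic space and cross-ratios.
III. Reminders on tempered representations and bimodules.
IV. Cocycles of tempered representations.
V. Nearby homomorphisms into a finite von Neumann algebra.
VI. Two group bases and their Markov kernel.
VII. The main theorem.
VIII. The case of a knot and the case of a non-hyperbolic manifold.

## I. Introduction

De la Harpe and Préaux [HaPr–05] determined which 3-manifold groups have a von Neumann algebra that is a factor. For orientable manifolds with infinite group, the exceptions are exactly the groups of Seifert manifolds. The next question is how much of the manifold this factor retains. For a hyperbolic manifold of finite volume the group retains everything, by Mostow–Prasad rigidity. One would like a version of that theorem for the factor.

For a countable group Γ, we write $L\Gamma$ for the von Neumann algebra of the left regular representation, $u_g$ for its canonical unitaries, and τ for its trace. For a second group Λ the canonical unitaries are written $v_\lambda$. An isomorphism $\theta:L\Gamma\to L\Lambda$ is *standard* if
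$$\theta(u_g)=\chi(g)\,v_{\rho(g)}\qquad(g\in\Gamma)$$
for a group isomorphism $\rho:\Gamma\to\Lambda$ and a character χ.

In dimension two there is no rigidity.

**The case of surfaces** ([Shly–26a], [Open–26a]). *All closed orientable surfaces of genus at least 2 have the same factor, namely $L\mathbb F_2$.*

Two infinite cyclic subgroups $C_1,C_2$ of a Kleinian group form a *Schottky pair* if the orbit map $C_1*C_2\to\mathbb H^3$ is a quasi-isometric embedding. This holds for the stabilizers of two loxodromic axes that are far enough apart. Every non-elementary Kleinian group contains such a pair.

**Theorem A.** *Let Γ be the fundamental group of an orientable hyperbolic 3-manifold of finite volume, and let $(C_1,C_2)$ be a Schottky pair in Γ. Let Λ be a torsion-free group and $\theta:L\Gamma\to L\Lambda$ an isomorphism. If $\theta(LC_1)$ and $\theta(LC_2)$ are algebras of subgroups of Λ, then θ is standard.*

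The two subalgebras carry no information by themselves. They are freely independent copies of $L^\infty[0,1]$, and they generate a copy of $L\mathbb F_2$ of infinite index, the same for every manifold. Nothing is assumed about the action of θ inside them. Yet their position in $L\Gamma$ determines the manifold and the two geodesics.

It follows that θ is standard as soon as it sends two non-commuting group elements to group elements. In § VIII we show that this property characterizes hyperbolic manifolds.

The geometric ingredient has independent interest. A unitary representation is *tempered* if it is weakly contained in the regular representation.

**Theorem B.** *Let Γ be a torsion-free lattice in $PSL_2(\mathbb C)$. Every cocycle of Γ with values in a tempered representation is cohomologous to a scaled isometric copy of the Busemann cocycle, which takes values in the Dirichlet space of the sphere.*

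For cocycles of the Lie group itself, this belongs to the classical theory of [Delo–77]. For the lattice, no classification of tempered representations is available.

Strong rigidity for group factors began with [IoPV–13], and has recently been obtained for lattices with property (T) [Open–26b]. Lattices in $PSL_2(\mathbb C)$ have the Haagerup property instead. Their factors are distinguished from those of finitely generated Kleinian groups with positive first $L^2$-Betti number [Shly–26b]. We know of no earlier result recovering the lattice from its factor and abelian subalgebras. The closest analogue in ergodic theory is the rigidity of integrable measure equivalence [BaFS–13]. Tempered cohomology is related to rigidity of von Neumann algebras in [KuWi–26].

We borrow several tools:

- the comultiplication, from [PoVa–10] and [IoPV–13];
- Gaussian deformations and spectral gap arguments, from [Popa–08] and [PeSi–12];
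- an integration by parts, from [Pric–83] and [DoXa–84];
- conformal densities and ergodicity on line fields, from [Sull–79] and [Most–68];
- the recovery of cross-ratios from lengths, from [Otal–92].

Theorem A falls short of a full Mostow theorem for factors, since the two subalgebras are part of the data. A reader familiar with deformation/rigidity will find the main arguments in Theorem 5, Proposition 9 and § VII.

## II. Reminders on hyperbolic space and cross-ratios

Throughout, $G=PSL_2(\mathbb C)$ acts on $\mathbb H=\mathbb H^3$ and on its boundary sphere $S$. We fix a base point $o$, a torsion-free lattice $\Gamma<G$, and $M=\Gamma\backslash\mathbb H$. On a complex Hilbert space, $\langle\cdot,\cdot\rangle$ denotes the real part of the inner product.

For $z\in S$, take upper half-space coordinates $(x_1,x_2,h)$ in which $z=\infty$ and $h(o)=1$. Let $P(x,z)$ be the height of $x$, and let $|x-y|_z$ be the horizontal Euclidean distance between $x$ and $y$. Then $P^2$ is the Poisson kernel.

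The group $G$ acts orthogonally on the space of real square-integrable 1-forms on $S$. In this space put
$$b(x)=(8\pi)^{-1/2}\,d_z\log P(x,z),$$
and let $\mathcal D$ be the closed span of the $b(x)$. We have $b(gx)=g\,b(x)+b(go)$. The map $g\mapsto b(go)$ is the *Busemann cocycle*.

Let σ be the round measure of mass $4\pi$ centred at $o$, and let $r=d(x,y)$. Then
$$\psi(x,y):=\|b(x)-b(y)\|^2=\frac1{8\pi}\int_S|x-y|_z^2\,d\sigma(z)=r\coth r-1.\tag{1}$$
The first formula comes from expanding $P(x,z)$ near $z=\infty$. For the second, take $y=o$ and $P=(\cosh r-\sinh r\cos\vartheta)^{-1}$. We write $\psi(g)=\psi(o,go)$. Differentiating (1) gives, for unit tangent vectors $v$ and $w$,
$$\langle db_x(v),db_y(w)\rangle=-\tfrac12\partial_v\partial_w\psi(x,y)=O(e^{-r}).\tag{2}$$

Let $a\in\Gamma$ be loxodromic, with axis ℓ and centralizer $Z$. For $g\in\Gamma\setminus Z$, the geodesics ℓ and $g\ell$ have no common endpoint. In a basis in which $a$ is diagonal, all entries of $g$ are therefore non-zero, and we put
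$$\kappa_a(g)=\log\left|\frac{g_{11}g_{22}}{g_{12}g_{21}}\right|.$$
For $f:\Gamma\to\mathbb R$ and $m,n\in\mathbb Z$, put
$$\Box_{m,n}f(g)=\tfrac12\big[f(a^mga^n)+f(a^{-m}ga^{-n})-f(a^mga^{-n})-f(a^{-m}ga^n)\big].$$
If $f=\|\beta\|^2$ for a cocycle β of a representation π, then
$$\Box_{m,n}f(g)=\big\langle\pi(g)(\beta(a^n)-\beta(a^{-n})),\ \beta(a^m)-\beta(a^{-m})\big\rangle.\tag{3}$$

**1. Lemma.** *Put $\eta=b(ao)$, and let $g\in\Gamma\setminus Z$.*

*(i) The sum $\Sigma(g)=\sum_{m,n\in\mathbb Z}|\langle ga^n\eta,a^m\eta\rangle|$ is finite. It tends to 0 when the double coset $\langle a\rangle g\langle a\rangle$ leaves every finite set of double cosets.*

*(ii) We have $\kappa_a(g)=\sum_{m,n}\langle ga^n\eta,a^m\eta\rangle$ and $|\Box_{m,n}\psi(g)|\le\Sigma(g)$. Moreover $\Box_{m,n}\psi(g)-\operatorname{sgn}(mn)\kappa_a(g)\to0$ as $|m|,|n|\to\infty$.*

*(iii) For every $\xi\in\mathcal D$, the family $(\langle a^mga^n\eta,\xi\rangle)_{m,n}$ is square-summable.*

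*Proof.* By (2), $|\langle g\eta,g'\eta\rangle|\le Ce^{-d(go,g'o)}$ for all $g,g'\in\Gamma$.

(i) Let $D(g)=d(\ell,g\ell)$. Parametrize ℓ and $g\ell$ by arclength from their nearest points. The points with parameters $s$ and $t$ are at distance at least $D(g)+|s|+|t|-K$. Here $K$ is universal if $D(g)\ge1$, and depends on the double coset otherwise. Since $\langle a\rangle\backslash\ell$ is compact, only finitely many double cosets have $D(g)$ below a given bound. Hence $\Sigma(g)\le C'e^{-D(g)}$, with $C'$ independent of $g$.

(ii) For $n>0$ we have $b(a^no)-b(a^{-n}o)=\sum_{-n\le j<n}a^j\eta$. By (3), $\Box_{m,n}\psi(g)$ is a partial sum of the series when $m,n>0$, and it is odd in $m$ and in $n$. Since $\psi=r-1+o(1)$, its limit is the logarithm of the absolute cross-ratio of the endpoints of ℓ and $g\ell$. That logarithm is $\log|g(\infty)/g(0)|=\kappa_a(g)$.

(iii) The absolute sum of each row of the Gram matrix of $(a^mga^n\eta)_{m,n}$ is at most
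$$\sum_j|\langle a^j\eta,\eta\rangle|+\sum_{k\ne0}\Sigma(g^{-1}a^kg).$$
The projection of $g\ell$ on ℓ is bounded, so $D(g^{-1}a^kg)=d(g\ell,a^kg\ell)$ grows linearly in $|k|$. The row sums are thus bounded, and the Schur test applies. ∎

**2. Lemma.** *Let $(C_1,C_2)$ be a Schottky pair, with $C_1=\langle a\rangle$.*

*(i) There is a constant $K$ such that $|\psi(s_1\cdots s_k)-\sum_j\psi(s_j)|\le Kk$ for every reduced word of $C_1*C_2$ with syllables $s_1,\dots,s_k$.*

*(ii) On $C_2\setminus\{1\}$, the function $\kappa_a$ tends to 0 at infinity and is not identically zero.*

*Proof.* Assertion (i) follows from the Morse lemma, since $|\psi-d|\le1$.

For (ii), let $s$ generate $C_2$, with eigenvalues $\mu^{\pm1}$, where $|\mu|>1$. Then $\kappa_a(s^n)=\log|1+1/y_n|$, where
$$y_n=(s^n)_{12}(s^n)_{21}=K'(\mu^n-\mu^{-n})^2,\qquad K'\ne0.$$
Hence $\kappa_a(s^n)\to0$. If $\kappa_a(s^n)=0$ for all $n\ge1$, then $\operatorname{Re}y_n=-1/2$ for all $n\ge1$. The sequence $\operatorname{Re}y_n$ is a finite linear combination of exponentials in $n$, so the equality would also hold for $n=0$. But $y_0=0$. ∎

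We shall twice use the following maximum principle.

**3. Lemma.** *Let $p$ be a symmetric stochastic kernel on a countable set. Let κ be a bounded real function whose set of values has no accumulation point other than 0. If $p\kappa=\kappa$, then $p(g,h)>0$ implies $\kappa(g)=\kappa(h)$.*

*Proof.* List the positive values as $t_1>t_2>\cdots$. Suppose that the level sets of $t_1,\dots,t_{k-1}$ are closed under $p$. By symmetry they cannot be entered from outside. So the neighbours of a point of level $t_k$ have level at most $t_k$, and their mean level is $t_k$. Thus the level set of $t_k$ is closed too. Negative values are treated in the same way, and the zero level then follows by symmetry. ∎

## III. Reminders on tempered representations and bimodules

Write reg for the regular representation. A representation π of Γ is tempered when $\|\pi(f)\|\le\|\mathrm{reg}(f)\|$ for all $f\in\mathbb C[\Gamma]$. This property passes to direct sums, subrepresentations, ultraproducts, and tensor products with arbitrary representations. A tempered representation has no non-zero vector fixed by a non-amenable subgroup.

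Representations induced from amenable subgroups are tempered. In particular the complexification of $\mathcal D$ is tempered, being contained in a representation of $G$ induced from the Borel subgroup.

We use four further facts.

**Rapid decay** [ChRu–05]. *There are constants $C,q$ such that $\|\mathrm{reg}(f)\|\le C(1+R)^q\|f\|_2$ whenever $f\in\mathbb C[\Gamma]$ is supported in the word ball of radius $R$.*

**Solidity** [Ozaw–04]. *The relative commutant of a diffuse subalgebra of $L\Gamma$ is injective.*

**Extension to the boundary.** *A tempered representation of Γ on a separable space $\mathcal K$ is contained in a covariant representation of $(C(S),\Gamma)$ on a separable space $\mathcal K'$.*

Indeed $C^*_r\Gamma\subset C(S)\rtimes_r\Gamma$, and representations of a C\*-subalgebra extend to the ambient algebra on a larger space [Dixm–69, 2.10.2].

For a representation ρ of a countable group Υ, let $\mathcal B(\rho)=\mathcal K_\rho\otimes\ell^2\Upsilon$ be the $L\Upsilon$-bimodule with $g\cdot(\xi\otimes\delta_k)\cdot h=\rho(g)\xi\otimes\delta_{gkh}$. Then $\mathcal B(\mathrm{reg})$ is the coarse bimodule $L^2(L\Upsilon)\otimes L^2(L\Upsilon)$.

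**Weak containment.** *If $\rho\prec\rho'$, then $\mathcal B(\rho)\prec\mathcal B(\rho')$. That is, every element of the algebraic tensor product $L\Upsilon\odot(L\Upsilon)^{\rm op}$ has at most as large a norm on $\mathcal B(\rho)$ as on $\mathcal B(\rho')$.*

Indeed, the vectors $\xi\otimes\delta_1$ generate $\mathcal B(\rho)$. If φ is the coefficient of ξ, the coefficient of $\xi\otimes\delta_1$ is $(x,y)\mapsto\sum_g\varphi(g)x(g)y(g^{-1})$. This is continuous under bounded pointwise convergence of φ.

## IV. Cocycles of tempered representations

Let π be a tempered representation of Γ on a separable space $\mathcal K$, and let β be a cocycle. Extend π to the boundary and disintegrate:
$$\mathcal K\subset\mathcal K'=\int_S^\oplus\mathcal K_z\,d\nu(z).$$
A smooth map $F:\mathbb H\to\mathcal K$ has components $F_z:\mathbb H\to\mathcal K_z$. By Fubini's theorem and the Sobolev embedding, these may be chosen smooth for almost every $z$, and differentiation commutes with disintegration.

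Let $X_z=h\partial_h$ be the unit vector field pointing to $z$. We have $\nabla_{X_z}X_z=0$ and $\nabla_vX_z=-v$ for $v\perp X_z$. Hence $\operatorname{div}X_z=-2$.

We shall form vector fields $V_z$ from $X_z$ and from quadratic expressions in the components of an equivariant section. By covariance, $\int V_z\,d\nu(z)$ descends to $M$, where we can integrate by parts.

Each cusp of $M$ has the form $\{h\ge1\}/\Pi$ in suitable half-space coordinates, with Π a lattice in $\mathbb R^2$. Let $Y_T$ be the union, over the cusps, of the layers $\{e^T\le h\le e^{2T}\}$. Let $\varphi_T$ equal 1 below these layers and 0 above them, and be affine in $\log h$ on them. If $M$ is closed, then $Y_T=\emptyset$ and $\varphi_T=1$.

**4. Lemma.** *There is a harmonic map $F:\mathbb H\to\mathcal K$ with $F(gx)=\pi(g)F(x)+\beta(g)$. It can be chosen so that, for suitable linear maps $\zeta:\mathbb R^2\to\mathcal K^\Pi$, one for each cusp,*
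$$\int_{Y_T}|dF-\zeta\,dx|^2=o(T).$$

*Proof.* We first construct an approximate solution $F_0$ in a cusp. By the spectral theorem, $\pi(p)=e^{ik\cdot p}$ for $p\in\Pi$, where $k$ ranges over the Voronoi cell at 0 of the dual lattice.

On $\mathcal K^\Pi$, the cocycle is the restriction of a linear map ζ. Let β′ be its component orthogonal to $\mathcal K^\Pi$. Take a basis $p_1,p_2$ of Π, and put $\epsilon_j=e^{ik\cdot p_j}-1$. Since $|\epsilon_1|^2+|\epsilon_2|^2\ge C^{-1}|k|^2$, we may define
$$\upsilon=\frac{|k|}{|\epsilon_1|^2+|\epsilon_2|^2}\big(\bar\epsilon_1\beta'(p_1)+\bar\epsilon_2\beta'(p_2)\big).$$
The identity $(\pi(p)-1)\beta'(p_j)=\epsilon_j\beta'(p)$ gives $\beta'(p)=|k|^{-1}(e^{ik\cdot p}-1)\upsilon$.

Choose a smooth function $m$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and set
$$F_0(x,h)=\zeta(x)+\frac{m(h|k|)e^{ik\cdot x}-1}{|k|}\,\upsilon .$$
This map is Π-equivariant for the affine action. Let μ be the spectral measure of υ; it has no atom at 0. The Laplacian is $h^2(\partial_1^2+\partial_2^2+\partial_h^2)-h\partial_h$, so
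$$|dF_0-\zeta\,dx|^2\le Ch^2\mu\{|k|\le2/h\},\qquad|\Delta F_0|^2\le Ch^4\int_{|k|\le2/h}|k|^2\,d\mu .$$
The volume element is $h^{-3}dx\,dh$. Thus $F_0$ satisfies the estimate of the lemma, and $\Delta F_0$ is square-integrable on the cusp. Extend $F_0$ equivariantly to $\mathbb H$ by a partition of unity.

Let $u:\mathbb H\to\mathcal K$ be smooth, π-equivariant and compactly supported modulo Γ. Integrating
$$\operatorname{div}(|u_z|^2X_z)=2\langle u_z,du_z(X_z)\rangle-2|u_z|^2$$
gives $\|u\|_{L^2(M)}\le\|du\|_{L^2(M)}$. The Riesz representation theorem therefore provides an equivariant $u$ with $du\in L^2(M)$ and $\Delta u=-\Delta F_0$. Take $F=F_0+u$. ∎

Here is the precise form of Theorem B.

**5. Theorem.** *There are a constant $c\ge0$, a vector $\xi\in\mathcal K$, and a Γ-equivariant real-linear map $J:\mathcal D\to\mathcal K$ with $\|J\eta\|^2=c\|\eta\|^2$ for all η, such that*
$$\beta(g)=Jb(go)+\pi(g)\xi-\xi\qquad(g\in\Gamma).$$

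*Proof.* Let $F$ be as in Lemma 4, and put $e_z=|dF_z|^2$.

*First step: $F_z$ does not depend on the height.* Define $V_z$ by
$$\langle V_z,v\rangle=\langle dF_z(v),dF_z(X_z)\rangle-\tfrac12e_z\langle X_z,v\rangle .$$
Since $F_z$ is harmonic, the tensor $\langle dF_z,dF_z\rangle-\frac12e_z\langle\cdot,\cdot\rangle$ is divergence-free. Contracting it with $\nabla X_z$ gives
$$\operatorname{div}V_z=-\big(e_z-|dF_z(X_z)|^2\big)+e_z=|dF_z(X_z)|^2 .$$
Let $n$ be the unit vector pointing up the cusps. Then
$$\int_M\varphi_T\int_S|dF_z(X_z)|^2\,d\nu=\frac1T\int_{Y_T}\int_S\langle V_z,n\rangle\,d\nu .$$

By Lemma 4 and Cauchy–Schwarz, replacing $dF$ by $\zeta\,dx$ on the right changes that side by $o(1)$. For a Π-invariant vector $w$, the finite measure $|w_z|^2d\nu$ is Π-invariant, so it is concentrated at the cusp point. At that point $X_z=n$, and $(\zeta\,dx)(n)=0$. The right side therefore tends to
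$$-\tfrac12\sum_{\rm cusps}\operatorname{area}(\mathbb R^2/\Pi)\,\|\zeta\|_{HS}^2 .$$
The left side is non-negative. Hence every ζ vanishes, and $dF_z(X_z)=0$ for almost every $z$.

*Second step: $F_z$ is affine.* In coordinates with $z=\infty$, the map $F_z$ is now a Euclidean harmonic function of $(x_1,x_2)$. Let $W_z$ be the component of $\nabla e_z$ orthogonal to $X_z$, and put $I_z=h^4\sum_{i,j\le2}|\partial_i\partial_jF_z|^2$. Then
$$\operatorname{div}W_z=h^2(\partial_1^2+\partial_2^2)e_z=2I_z,\qquad|W_z|\le2(e_zI_z)^{1/2}.$$
Integrating against $\varphi_T^2$ and using Cauchy–Schwarz gives
$$\int_M\varphi_T^2\int_SI_z\,d\nu\le\frac4{T^2}\int_{Y_T}|dF|^2\longrightarrow0 .$$
So $F_z$ is an affine function of $(x_1,x_2)$.

*Third step: its derivative is conformal.* We now have $e_z(x)=P(x,z)^2e_z(o)$. Thus $|dF|^2$ is the Poisson integral of the measure $e_z(o)\,d\nu(z)$. It is a non-negative harmonic function on the complete finite-volume manifold $M$, hence a constant. By uniqueness of the Poisson representation, $e_z(o)\,d\nu=c_0\,d\sigma$ for some $c_0\ge0$.

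Suppose that $c_0>0$. Identify $G$ with the bundle of oriented orthonormal frames $(v_1,v_2,v_3)$ of $\mathbb H$. Let $z$ be the point of $S$ to which $v_3$ points. The function
$$Q=\frac{|dF_z(v_1)|^2-|dF_z(v_2)|^2+2i\langle dF_z(v_1),dF_z(v_2)\rangle}{e_z}$$
is defined almost everywhere, bounded and Γ-invariant. Since $F_z$ is affine, $Q$ is invariant under the frame flow. That flow is ergodic [Moor–66], so $Q$ is constant. A rotation of $(v_1,v_2)$ by a right angle changes the sign of $Q$. Hence $Q=0$.

In all cases we obtain, with $c=4\pi c_0$,
$$\|F(x)-F(y)\|^2=\int_S\tfrac12e_z(o)\,|x-y|_z^2\,d\nu(z)=c\,\psi(x,y).$$
Therefore $J(b(x)-b(y))=F(x)-F(y)$ defines the required map. Take $\xi=-F(o)$. ∎

**6. Corollary.** *Put $f=\|\beta\|^2$. Then $\sqrt f-\sqrt{c\psi}$ is bounded. For $a$ loxodromic and $g$ outside its centralizer,*
$$\lim_{N\to\infty}\frac1{N^2}\sum_{m,n=1}^N\Box_{m,n}f(g)=c\,\kappa_a(g).$$

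*Proof.* The first assertion is immediate from Theorem 5. For the second, write
$$\frac1N\sum_{n=1}^N\big(\beta(a^n)-\beta(a^{-n})\big)=J\eta_N+\xi_N,$$
where
$$\eta_N=\sum_j\omega_N(j)\,a^j\eta,\qquad\xi_N=\frac1N\sum_{n=1}^N\big(\pi(a^n)-\pi(a^{-n})\big)\xi .$$
The weights $\omega_N$ lie in $[0,1]$, are supported in $[-N,N)$, and tend to 1 pointwise. By (3), the average in the statement equals
$$\langle\pi(g)(J\eta_N+\xi_N),\,J\eta_N+\xi_N\rangle .$$

By Lemma 1, $\langle Jg\eta_N,J\eta_N\rangle\to c\kappa_a(g)$. By the mean ergodic theorem, $\xi_N\to0$. Next,
$$\langle Jg\eta_N,\xi_N\rangle=\sum_{0<|m|\le N}\ \sum_j\frac{\operatorname{sgn}m}N\,\omega_N(j)\,\langle a^{-m}ga^j\eta,J^*\xi\rangle .$$
The weights in this sum are bounded in $\ell^2(\mathbb Z^2)$ and tend to 0 pointwise. So the sum tends to 0, by Lemma 1(iii). The other cross term is treated in the same way, with $g^{-1}$ in place of $g$. ∎

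## V. Nearby homomorphisms into a finite von Neumann algebra

Theorem 5 will be applied to rescaled differences of unitaries. These need not be bounded in operator norm, and may concentrate on projections of small trace. The next lemma deals with this difficulty.

**7. Lemma.** *Let $(\mathcal P,\tau)$ be a tracial von Neumann algebra, and let $U,U^{(1)},U^{(2)},\dots$ be homomorphisms from Γ to its unitary group. Suppose that $\|U^{(n)}_g-U_g\|_2\to0$ for every $g$. Suppose also that each of these homomorphisms acts by conjugation on $L^2(\mathcal P)\ominus\mathbb C1$ as a tempered representation.*

*Let π be an ultraproduct, along a free ultrafilter, of the representations $\pi_n(g)\eta=U^{(n)}_g\eta\,U_g^*$ on $L^2(\mathcal P)$. Then π fixes 1 and is tempered on the orthogonal complement of 1.*

*Proof.* Let $\mathcal L$ be the closed subspace of the ultraproduct generated by sequences bounded in operator norm. It is invariant, and on it π agrees with the ultrapower of $\operatorname{Ad}U$. So π fixes 1 and is tempered on $\mathcal L\ominus\mathbb C1$.

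Let $\eta=(\eta_n)$ be a unit vector of $\mathcal L^\perp$, with polar decompositions $\eta_n=w_n|\eta_n|$. Since η is orthogonal to $(w_n)$, we have $\tau(|\eta_n|)\to0$ along the ultrafilter. Hence $(|\eta_n|)$ and $(|\eta_n^*|)$ are orthogonal to 1. It follows that
$$\varphi_1(g)=\lim\tau\big(U_g|\eta_n|U_g^*|\eta_n|\big),\qquad\varphi_2(g)=\lim\tau\big(U^{(n)}_g|\eta_n^*|U^{(n)*}_g|\eta_n^*|\big)$$
are coefficients of unit vectors in tempered representations. Both are non-negative.

Writing $\eta_n=|\eta_n^*|^{1/2}w_n|\eta_n|^{1/2}$, we get $\tau(\eta_n^*U^{(n)}_g\eta_nU_g^*)=\tau(w_n^*A_nw_nB_n)$, where
$$A_n=|\eta_n^*|^{1/2}U^{(n)}_g|\eta_n^*|^{1/2},\qquad B_n=|\eta_n|^{1/2}U_g^*|\eta_n|^{1/2}.$$
By Cauchy–Schwarz, the coefficient of η is bounded in modulus by $(\varphi_1\varphi_2)^{1/2}$, and hence by $\frac12(\varphi_1+\varphi_2)$.

Let $f\in\mathbb C[\Gamma]$ be self-adjoint and supported in the ball of radius $R$. Let $|f|$ be its pointwise modulus. The preceding bound and rapid decay give
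$$\|\pi(f)|_{\mathcal L^\perp}\|\le\|\mathrm{reg}(|f|)\|\le C(1+R)^q\|f\|_2\le C(1+R)^q\|\mathrm{reg}(f)\| .$$
For arbitrary $f$, apply this to $(f^*f)^k$, take $2k$-th roots, and let $k\to\infty$. Thus π is tempered on $\mathcal L^\perp$. ∎

## VI. Two group bases and their Markov kernel

In this section and the next we assume the hypotheses of Theorem A. We use θ to identify $L\Gamma$ with $L\Lambda$, and call this factor $N$. It has two orthonormal bases, $(u_g)$ and $(v_\lambda)$. Put
$$w(g,\lambda)=\tau(u_gv_\lambda^*),\qquad p(g,h)=\sum_{\lambda\in\Lambda}|w(g,\lambda)|^2|w(h,\lambda)|^2 .$$

The kernel $p$ is symmetric and stochastic. It satisfies $p(g^{-1},h^{-1})=p(g,h)$, and $p(g,1)=0$ for $g\ne1$. We have $p(g,h)>0$ exactly when $g$ and $h$ both occur in the Γ-expansion of some $v_\lambda$.

Let $H$ be the subgroup of those $s\in\Gamma$ for which $u_s$ is a scalar multiple of some $v_\lambda$. Then
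$$p(sgs',shs')=p(g,h)\qquad(s,s'\in H).\tag{4}$$

Let $\delta:N\to N\bar\otimes N$ be the comultiplication of Λ, given by $\delta(v_\lambda)=v_\lambda\otimes v_\lambda$. Write
$$U_g=\delta(u_g)=\sum_hu_h\otimes U_g(h),\qquad U_g(h)=\sum_\lambda w(g,\lambda)\overline{w(h,\lambda)}\,v_\lambda\in N .$$
Thus $\|U_g(h)\|_2^2=p(g,h)$.

Since $LC_i$ is the algebra of a subgroup of Λ, we have $\delta(LC_i)\subset LC_i\bar\otimes LC_i$. So for $s\in C_i\setminus\{1\}$, the element $U_s(h)$ vanishes unless $h\in C_i\setminus\{1\}$, and it is an element of $LC_i$ of trace zero. The algebras $LC_1$ and $LC_2$ are free. Hence, for a reduced word $s_1\cdots s_k$ of $C_1*C_2$,
$$p(s_1\cdots s_k,\ h_1\cdots h_k)=\prod_jp(s_j,h_j),\tag{5}$$
where $h_j\ne1$ ranges over the free factor containing $s_j$. These numbers add up to 1, so no other elements occur.

Let $\Gamma\curvearrowright\Omega$ be the Gaussian action associated with $\mathcal D$. Write $\hat\eta$ for the Gaussian variable of $\eta\in\mathcal D$. The algebra $\tilde N=L^\infty(\Omega)\rtimes\Gamma$ has trace-preserving automorphisms $\alpha_t$ that fix $L^\infty(\Omega)$ and satisfy
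$$\alpha_t(u_g)=\exp\big(it\,\widehat{b(go)}\big)u_g .$$
Put $\mathcal P=\tilde N\bar\otimes N$, and let $\alpha_t$ act on the first tensor factor. Then
$$\Phi_t(g):=\tau\big(\alpha_t(U_g)U_g^*\big)=\sum_hp(g,h)\,e^{-t^2\psi(h)/2}.\tag{6}$$

**8. Lemma.** *The representation $\operatorname{Ad}U$ of Γ on $L^2(\mathcal P)\ominus\mathbb C1$ is tempered. Consequently so is $\operatorname{Ad}\alpha_t(U)$.*

*Proof.* We split the space into three invariant parts. On the last two we show that the $N$-bimodule defined by δ is weakly contained in the coarse bimodule. This suffices, because conjugation by Γ on the coarse bimodule is a multiple of the regular representation.

On $L^2(\delta(N))\ominus\mathbb C1$ we have the conjugation representation on $\ell^2(\Gamma\setminus\{1\})$. It is tempered, since centralizers in Γ are abelian.

On $L^2(N\bar\otimes N)\ominus L^2(\delta(N))$, use the change of variables $(\lambda,\lambda')\mapsto(\lambda\lambda'^{-1},\lambda')$. It identifies the bimodule with $\mathcal B(\rho)$, where ρ is the conjugation representation of Λ on $\ell^2(\Lambda\setminus\{1\})$. Every $\lambda\ne1$ has infinite order, so its centralizer is amenable by solidity. Thus ρ is tempered.

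Finally, as a bimodule over $N\bar\otimes N=L(\Gamma\times\Lambda)$, the space $L^2(\mathcal P)\ominus L^2(N\bar\otimes N)$ is $\mathcal B(\rho'\otimes1)$. Here $\rho'=L^2(\Omega)\ominus\mathbb C$ is the sum of the positive symmetric powers of $\mathcal D_{\mathbb C}$, and is tempered. So this bimodule is weakly contained in
$$\mathcal B(\mathrm{reg}\otimes1)=\big(L^2(N)\otimes L^2(N)\big)\otimes L^2(N).$$
Through δ, the latter is $\ell^2(\Lambda^3)$ with the action $\lambda\cdot(x,x',y)\cdot\lambda'=(\lambda x,x'\lambda',\lambda y\lambda')$. This action of $\Lambda\times\Lambda$ is free, so the bimodule is a multiple of the coarse one. ∎

**9. Proposition.** *The function*
$$f(g)=\sum_hp(g,h)\psi(h)$$
*is finite on all of Γ. It is the squared norm of a cocycle in a tempered representation.*

*Proof.* The map $\beta_t(g)=\alpha_t(U_g)U_g^*-1$ is a cocycle for the representation $\eta\mapsto\alpha_t(U_g)\eta\,U_g^*$. By (6),
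$$\|\beta_t(g)\|_2^2=2(1-\Phi_t(g)),\qquad\tau(\beta_t(g))=-\tfrac12\|\beta_t(g)\|_2^2 .$$
Let $D_t$ be the maximum of $\|\beta_t(s)\|_2$ over a fixed finite generating set of Γ. Then $D_t\to0$ as $t\to0$.

Suppose that $t_n\to0$ and $\epsilon_n\to0$, with $D_{t_n}=O(\epsilon_n)$. Then $(\beta_{t_n}/\epsilon_n)_n$ defines a cocycle β in the ultraproduct, and β is orthogonal to 1. By Lemmas 7 and 8, it takes values in a tempered representation. We may restrict to the separable subspace that it spans.

We claim that $D_t=O(t)$. Otherwise, choose $t_n\to0$ with $D_{t_n}/t_n\to\infty$, and take $\epsilon_n=D_{t_n}$. The resulting cocycle β is non-zero. Put $f_0=\|\beta\|^2$.

For a reduced word of $C_1*C_2$, equations (5) and (6) and Lemma 2(i) give
$$\Big|\Phi_t(s_1\cdots s_k)-\prod_j\Phi_t(s_j)\Big|\le Kkt^2 .$$
Also $1-\Phi_t(s_j)=O(D_t^2)$. Dividing by $D_{t_n}^2$ and passing to the limit, we obtain
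$$f_0(s_1\cdots s_k)=\sum_jf_0(s_j).\tag{7}$$

Let $a$ generate $C_1$. By Lemma 2(ii), choose $s\in C_2\setminus\{1\}$ with $\kappa_a(s)\ne0$. Since $f_0(g^{-1})=f_0(g)$, equation (7) gives $\Box_{m,n}f_0(s)=0$ for all $m,n\ge1$. By Corollary 6, the constant $c$ attached to β is zero. So $\beta(g)=\pi(g)\xi-\xi$, and $f_0$ is bounded.

Applying (7) to the words $(s_1s_2)^k$ now shows that $f_0$ vanishes on $C_1$ and on $C_2$. Thus ξ is fixed by the non-amenable group $C_1*C_2$, and so $\xi=0$. This contradicts $\beta\ne0$, and proves the claim.

We may therefore take $\epsilon_n=t_n$. By (6) and monotone convergence, the resulting cocycle satisfies $\|\beta(g)\|^2=f(g)$. ∎

## VII. The main theorem

Let $c$ be the constant that Theorem 5 attaches to the cocycle of Proposition 9.

**10. Proposition.** *We have $c=1$, and $H$ contains non-trivial elements of both $C_1$ and $C_2$.*

*Proof.* Let $a$ generate $C_1$. The restriction of $p$ to $C_1$ is symmetric and stochastic, and $\psi(a^j)$ increases with $|j|$. Hence
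$$\sum_{|n|\le R}f(a^n)=\sum_j\psi(a^j)\sum_{|n|\le R}p(a^n,a^j)\ge\sum_{|j|\le R}\psi(a^j).$$
Since $f(a^n)/\psi(a^n)\to c$, we get $c\ge1$.

Let $s\in C_2\setminus\{1\}$. By (5) and the invariance of $p$ under inversion,
$$\Box_{m,n}f(s)=\sum_{i,j\ne0}\ \sum_{h\in C_2\setminus\{1\}}p(a^m,a^i)\,p(s,h)\,p(a^n,a^j)\ \Box_{i,j}\psi(h).$$
For fixed $i$ we have $p(a^m,a^i)\to0$ as $m\to\infty$. Put $\epsilon_m=\sum_i\operatorname{sgn}(i)\,p(a^m,a^i)\in[-1,1]$. By Lemma 1, $\Box_{m,n}f(s)$ is bounded, and
$$\Box_{m,n}f(s)=\epsilon_m\epsilon_n\,(p\kappa_a)(s)+o(1)\qquad(m,n\to\infty).$$
Let ε be a limit point of the Cesàro means of $(\epsilon_m)$. Corollary 6 gives
$$c\,\kappa_a=\epsilon^2\,p\kappa_a\quad\text{on }C_2\setminus\{1\}.$$
By Lemma 2(ii), $\kappa_a$ is bounded and non-zero on this set. Comparing suprema gives $c\le\epsilon^2\le1$. Therefore $c=1$ and $p\kappa_a=\kappa_a$ on $C_2\setminus\{1\}$.

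Choose $s\in C_2\setminus\{1\}$ with $\kappa_a(s)\ne0$, and choose λ with $w(s,\lambda)\ne0$. By Lemma 3, the Γ-support of $v_\lambda$ lies in a non-zero level set of $\kappa_a$ in $C_2$. This level set is finite. So $v_\lambda$ is a unitary Laurent polynomial in a generator of $C_2$, hence a monomial. Thus $s\in H$.

Exchanging $C_1$ and $C_2$ completes the proof. ∎

**11. Theorem.** *Under the hypotheses of Theorem A, we have $H=\Gamma$, and θ is standard.*

*Proof.* By Proposition 10, $H$ is non-elementary. Fix a loxodromic $a\in H$, with centralizer $Z$.

*First step: the cross-ratio is harmonic.* Let $g\notin Z$ and $h\in Z$. By (4), $p(a^nga^{-n},h)=p(g,h)$ for all $n$. The elements $a^nga^{-n}$ are distinct, so $p(g,h)=0$. Thus $p$ restricts to a symmetric stochastic kernel on $\Gamma\setminus Z$.

By (4) again,
$$\Box_{m,n}f(g)=\sum_hp(g,h)\,\Box_{m,n}\psi(h).$$
Lemma 1, Corollary 6 and the equality $c=1$ give $p\kappa_a=\kappa_a$ on $\Gamma\setminus Z$. By Lemma 1, $\kappa_a$ is bounded and its values accumulate only at 0. So Lemma 3 applies.

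Take $a$ diagonal, and put
$$R(g,h)=|g_{11}g_{22}h_{12}h_{21}|^2-|h_{11}h_{22}g_{12}g_{21}|^2 .$$
We have shown that $p(g,h)>0$ implies $R(g,h)=0$; this also holds when $g,h\in Z$. By (4), it then implies
$$R(sgs',shs')=0\qquad\text{for all }s,s'\in H.\tag{8}$$

*Second step: cross-ratios separate elements.* Equation (8) is a real polynomial condition on $s$ and on $s'$. It therefore holds on the real Zariski closure of $H$. Since $H$ is discrete and non-elementary, the identity component of this closure is $G$ or a conjugate of $PSL_2(\mathbb R)$. In the second case it contains a power of $a$, so its invariant circle passes through 0 and ∞. After conjugating by a diagonal matrix, we may assume in both cases that (8) holds for all $s,s'\in SL_2(\mathbb R)$.

Up to scalars, take
$$s=\begin{pmatrix}1&-x\\1&-x'\end{pmatrix},\qquad s'=\begin{pmatrix}y&y'\\1&1\end{pmatrix},\qquad x>x',\quad y>y' .$$
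The entries of $sgs'$ are then the four values of
$$E_g(x,y)=g_{11}y+g_{12}-x(g_{21}y+g_{22})$$
at $(x,y)$, $(x,y')$, $(x',y)$ and $(x',y')$. Let $\bar g$ be the entrywise conjugate of $g$, and put $Q_g=E_gE_{\bar g}$. Then (8) becomes the identity
$$Q_g(x,y)\,Q_g(x',y')\,Q_h(x,y')\,Q_h(x',y)=Q_h(x,y)\,Q_h(x',y')\,Q_g(x,y')\,Q_g(x',y)$$
in $\mathbb C[x,x',y,y']$.

Since $\det g\ne0$, the polynomial $E_g$ is irreducible and involves both of its variables. By unique factorization, $E_g$ is proportional to $E_h$ or to $E_{\bar h}$. Thus $p(g,h)>0$ implies $h\in\{g,\bar g\}$.

*Third step: conclusion.* Each $v_\lambda$ now has at most two elements in its Γ-support. Suppose that $v_\lambda=c_1u_g+c_2u_h$ with $g\ne h$. Since Γ is torsion-free, $g^{-1}h\ne h^{-1}g$. The coefficient of $u_{g^{-1}h}$ in $v_\lambda^*v_\lambda=1$ is therefore $\bar c_1c_2$, which must vanish.

So each $v_\lambda$ is a scalar multiple of some $u_g$. Both families are orthonormal bases, so $u_g=\chi(g)v_{\rho(g)}$ for a bijection ρ and a function $\chi:\Gamma\to\mathbb T$. Multiplying two such relations shows that ρ and χ are homomorphisms. ∎

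## VIII. The case of a knot and the case of a non-hyperbolic manifold

**12. Corollary.** *Let Γ and Γ′ be the groups of two orientable hyperbolic 3-manifolds of finite volume, with Schottky pairs $(C_1,C_2)$ and $(C_1',C_2')$. The triples $(L\Gamma;LC_1,LC_2)$ and $(L\Gamma';LC_1',LC_2')$ are isomorphic if and only if some isometry between the manifolds induces an isomorphism $\Gamma\to\Gamma'$ sending $C_i$ onto $C_i'$ for $i=1,2$.*

*Proof.* Combine Theorem A with Mostow–Prasad rigidity [Most–68], [Pras–73]. The converse is clear. ∎

**13. Corollary.** *Let Γ be as in Theorem A, let Λ be torsion-free, and let $\theta:L\Gamma\to L\Lambda$ be an isomorphism. Suppose that $\theta(u_g)$ and $\theta(u_h)$ are scalar multiples of elements of Λ, for two non-commuting elements $g,h\in\Gamma$. Then θ is standard.*

*Proof.* Elementary subgroups of Γ are abelian. So $\langle g,h\rangle$ is non-elementary and contains a Schottky pair. Theorem A applies to this pair. ∎

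*Example.* Let $K$ be a hyperbolic knot and $K'$ any knot. Suppose that an isomorphism between their factors sends two non-commuting meridians of $K$ to group elements. Knot groups are torsion-free, so the two groups are isomorphic. Hence $K'$ is $K$ or its mirror image [Whit–87], [GoLu–89].

The property in Corollary 13 gives an operator-algebraic description of hyperbolicity.

**14. Theorem.** *Let $M$ be a compact orientable irreducible 3-manifold with empty or toral boundary. Suppose that $\Gamma=\pi_1(M)$ is not virtually solvable and that $L\Gamma$ is a factor. The following are equivalent:*

*(i) the interior of $M$ is hyperbolic of finite volume;*

*(ii) every automorphism of $L\Gamma$ that fixes $u_g$ and $u_h$, for some two non-commuting elements $g,h$, is standard.*

*Proof.* By Corollary 13, (i) implies (ii).

Suppose that (i) fails. By [HaPr–05, Proposition 2], $M$ is not a Seifert manifold. By geometrization [AsFW–15], it contains an incompressible torus that is not boundary-parallel. Let Π be the group of this torus.

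Since $M$ is not a torus bundle, no component of $M$ cut along this torus is $T^2\times I$. So Π is not central in the group of any such component [Hemp–76, Theorem 12.10]. In particular these groups are non-abelian. For $z\in\Pi\setminus\{1\}$ and small $\epsilon>0$, put $w=\exp\epsilon(u_z-u_z^*)\in L\Pi$.

If $\Gamma=\Gamma_1*_\Pi\Gamma_2$, choose $z\in\Pi$ and $k\in\Gamma_2$ that do not commute. The amalgamated free product $L\Gamma$ has an automorphism equal to the identity on $L\Gamma_1$ and to $\operatorname{Ad}w$ on $L\Gamma_2$. The image $wu_kw^*$ is close to $u_k$. Its derivative at $\epsilon=0$ is non-zero and orthogonal to $u_k$. So for small ε it is not a scalar multiple of a group element.

If Γ is an HNN extension of $\Gamma_1$ with stable letter $t$, where $t\Pi t^{-1}\subset\Gamma_1$, take the automorphism that fixes $L\Gamma_1$ and sends $u_t$ to $u_tw$.

In both cases we have a non-standard automorphism fixing the non-abelian group $\Gamma_1$ pointwise. Hence (ii) fails. ∎

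Two questions remain. Does one geodesic subalgebra suffice in Theorem A? Does $L\Gamma$ alone determine the manifold, or at least its volume? The second subalgebra is essential to our proof of Proposition 9, where it provides the reduced words on which the deformation becomes additive.
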